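\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title{Almost no integer is the genus of a modular curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
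\begin{abstract}
For each weight $k\ge2$ we count, up to a power of $\log\log x$, the integers up to $x$ of the form $\dim S_k(\Gamma)$, where $\Gamma$ is an arbitrary congruence subgroup of $\SL_2(\Z)$. They have density zero, which answers a question of Reid on the genera of modular curves. We also prove that the genera of closed congruence surfaces over totally real fields of degree at most $5$ have density zero.
\end{abstract}
\maketitle

\section{Introduction}
Csirik, Wetherell and Zieve \cite{CWZ} showed that the genera of the curves $X_0(N)$ have density zero. Booker and Lee \cite{BL}, settling a conjecture of Ross, counted the values of $\dim S_k(\Gamma_0(N))$, and of its new and twist-minimal analogues, up to a power of $\log\log x$. These results treat one group of each level. Reid asked whether every genus is attained if all torsion-free congruence subgroups are allowed; see George \cite{George}, who gives a partial affirmative answer for genus below $500$. This leaves far more room, since the number of congruence subgroups of index at most $x$ grows faster than any power of $x$ \cite{GLP}. We show that the answer is nevertheless no. Up to a power of $\log\log x$, all congruence subgroups together produce no more dimensions than the groups $\Gamma_0(N)$.

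For an integer $k\ge2$, put
\[
D_k(x)=\#\left\{\dim S_k(\Gamma):\Gamma\le\SL_2(\Z)\text{ congruence},\ \dim S_k(\Gamma)\le\frac{k-1}{12}x\right\}.
\]
Thus $D_2(12x)$ counts the genera of modular curves up to $x$. By the \emph{signature} of $\Gamma$ we mean the tuple $(\mu,e_2,e_3,c,c')$. Here $\mu$ is the index of $\pm\Gamma$, $e_2$ and $e_3$ are the numbers of elliptic points of orders $2$ and $3$, and $c$ is the number of cusps. The last entry $c'$ is the number of regular cusps if $-1\notin\Gamma$, and is $0$ otherwise.

\begin{theorem}\label{thm:main}
For large $x$, uniformly in $k\ge2$,
\[
D_k(x)=\frac{x}{\log x}\exp\!\left(C\log^2\!\left(\frac{\log\log x}{\log\log\log x}\right)+O(\log\log\log x)\right),
\]
where $C=0.8178146\ldots$ is Ford's constant \cite{Ford}. The same estimate holds if $\Gamma$ is required to be torsion-free. It also holds for the number of signatures of congruence subgroups with $\mu\le x$.
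\end{theorem}

Breuillard and Reid asked the corresponding question for closed surfaces \cite[Question~1.1]{AM}. A \emph{closed congruence surface} is a quotient $\Gamma\backslash\HH$, where $\Gamma<\PSL_2(\R)$ is a torsion-free cocompact arithmetic lattice containing a principal congruence subgroup. Its quaternion algebra is defined over a totally real field $F$, the invariant trace field. Albers and Miller \cite{AM} showed, using computer calculations, that genus $212$ is missed when $\Gamma$ is restricted to norm one groups of maximal orders. Our second result restricts the field but not the group. Write $\Delta_F$ for the discriminant of $F$ and $h_2(F)$ for the order of the $2$-torsion of its class group.

\begin{theorem}\label{thm:closed}
Let $\mathcal F$ be a set of totally real fields of bounded degree with $\sum_{F\in\mathcal F}h_2(F)\Delta_F^{-3/2}<\infty$. Then the genera of the closed congruence surfaces with invariant trace field in $\mathcal F$ have density zero. In particular, this holds for the set of all totally real fields of degree at most $5$.
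\end{theorem}

\begin{remarks}\
\begin{enumerate}
\item Theorem~\ref{thm:main} covers the geometric components of $X_H$ for every open $H\le\GL_2(\widehat\Z)$. It does not cover weight one or Atkin--Lehner quotients, where class numbers enter.
\item The hypothesis of Theorem~\ref{thm:closed} holds for the fields of degree at most $n$ if there are $O(X)$ of them with $\Delta_F\le X$, as is conjectured. Under that conjecture the theorem confirms the expectation in \cite[Question~1.2]{AM} that fields of bounded degree cannot supply every genus. We do not settle the question of Breuillard and Reid over all fields.
\item As in \cite{BL}, the main term comes from Ford's theorem on the values of totient-like functions. The new difficulty is that a congruence subgroup need not be a product of local groups, so that $\mu$, $e_2$ and $e_3$ are not multiplicative and the groups are too numerous to list. In \S\ref{sec:sig} we bound the number of signatures directly. In \S\ref{sec:main} we combine this with a weighted form of Ford's theorem.
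\item Several lemmas have antecedents, though we prove the versions we need. Cusp widths of congruence subgroups were analysed by Larcher \cite{Larcher} and by Cox and Parry \cite{CP}. Lemma~\ref{lem:lie}(a) is a weak relative of Pink's classification \cite{Pink}, and estimates like Lemma~\ref{lem:lie}(c) appear in \cite{CP,FL}. Proposition~\ref{prop:weighted} uses the method of Erd\H{o}s \cite{Erdos}, and \S\ref{sec:closed} ends with an argument of Erd\H{o}s and Wagstaff \cite{EW}.
\end{enumerate}
\end{remarks}

\section{Dimension formulae}
The classical formulae express every dimension in terms of the signature.

\begin{proposition}[{\cite[Chapter~3]{DS}}]\label{prop:dim}
We have $\dim S_2(\Gamma)=g=1+\frac{\mu}{12}-\frac{e_2}4-\frac{e_3}3-\frac c2$. For $k\ge3$,
\[
\dim S_k(\Gamma)=(k-1)(g-1)+\Bigl\lfloor\frac k4\Bigr\rfloor e_2+\Bigl\lfloor\frac k3\Bigr\rfloor e_3+\frac{k-1}2c-\frac12\begin{cases}c&\text{if $k$ is even},\\c'&\text{if $k$ is odd},\end{cases}
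\]
unless $k$ is odd and $-1\in\Gamma$, in which case $S_k(\Gamma)=0$.
\end{proposition}

We rewrite the signature adelically. Let $G=\SL_2(\widehat\Z)=\prod_pG_p$, with its Haar probability measure, and let $G_p(p^n)$ be the kernel of reduction modulo $p^n$ in $G_p$. Put
\[
\gamma_2=\mat0{-1}10,\qquad\gamma_3=\mat0{-1}1{-1},\qquad u(b)=\mat1b01,\qquad u^-(b)=\mat10b1,\qquad U_p=u(\Z_p).
\]
For $\ell\in\{2,3\}$ let $\cC_\ell=\prod_p\cC_{\ell,p}$ be the conjugacy class of $\gamma_\ell$ in $G$. We write $\lambda$ for the invariant probability measure on any of these classes. For an open subgroup $K\le G_p$, define
\[
\kappa(K)=\int_{G_p}[U_p:U_p\cap gKg^{-1}]^{-1}\,dg.
\]

\begin{proposition}\label{prop:adelic}
Let $H^0$ and $H$ be the closures in $G$ of a congruence subgroup $\Gamma$ and of $\pm\Gamma$, and put $K_p=H\cap G_p$. Then
\[
\mu=[G:H],\qquad e_\ell=\mu\,\lambda(\cC_\ell\cap H),\qquad c=\mu\prod_p\kappa(K_p).
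\]
If $-1\notin\Gamma$, then $c+c'=2\mu\,\kappa(H^0\cap G_2)\prod_{p>2}\kappa(K_p)$.
\end{proposition}
\begin{proof}
The number $e_\ell$ counts the fixed points of $\gamma_\ell$ on $G/H$, and $c$ counts the orbits of $U=\prod_pU_p$. A closed subgroup of $U\cong\widehat\Z$ is the product of its Sylow subgroups, so the orbit of $gH$ has length $\prod_p[U_p:U_p\cap gK_pg^{-1}]$. Summing the reciprocals of these lengths gives $c$. If $-1\notin\Gamma$, then $U$ has $c+c'$ orbits on $G/H^0$ and the same argument applies. For odd $p$, every unipotent element of $K_p$ is the square of another, so it lies in $H^0$.
\end{proof}

Although $G_p$ has many open subgroups, $\kappa$ takes few values on them. To see this we use the identity
\begin{equation}\label{eq:ldu}
u(b)u^-(b')=u^-(b'/\alpha)\diag(\alpha,\alpha^{-1})\,u(b/\alpha),\qquad\alpha=1+bb'.
\end{equation}

\begin{lemma}\label{lem:cusps}
As $K$ runs over the open subgroups of $G_p$ with $\ord_p[G_p:K]\le a$, the number $\kappa(K)$ takes at most $(2a+2)^2$ values.
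\end{lemma}
\begin{proof}
We have $\kappa(K)=\kappa(K^u)$, where $K^u$ is the open subgroup generated by the unipotent elements of $K$. Moreover $\kappa(K^u)$ is the number of orbits of $K^u$ on $(\Q_p^2\setminus\{0\})/p^\Z$, multiplied by the Haar measure of $K^u$. So it depends only on the $\GL_2(\Q_p)$-conjugacy class of $K^u$.

Let $\mathcal N$ be the set of nilpotent $X$ with $1+X\in K$, and choose $X_1,X_2\in\mathcal N$ with $\nu=\ord_p\tr(X_1X_2)$ minimal. A Sylow pro-$p$ subgroup of $K$ has index at most $p^a$ in one of $G_p$. Hence some conjugate of $K$ contains $u(p^a)$ and $u^-(p^{a+1})$, and $0\le\nu\le2a+1$.

Conjugate so that $X_1=\mat0100$ and $X_2=\mat00\theta0$, with $\ord_p\theta=\nu$. For $X=\mat\alpha\beta{\beta'}{-\alpha}\in\mathcal N$, the minimality of $\nu$ gives $\beta\in\Z_p$ and $\beta'\in p^\nu\Z_p$, and therefore $\ord_p\alpha\ge\nu/2$. If $\nu=0$, then $K^u=G_p$. Otherwise $K^u$ is upper triangular modulo $p^\nu$, and by \eqref{eq:ldu} it contains every element of $G_p$ congruent to $\mat1*01$ modulo $p^\nu$. It is thus determined by the group of its upper left entries modulo $p^\nu$. This is a subgroup of the cyclic group $(1+p^{\lceil\nu/2\rceil}\Z_p)/(1+p^\nu\Z_p)$, so there are at most $\nu+1$ choices.
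\end{proof}

\section{Counting signatures}\label{sec:sig}
All implied constants in this section are absolute. If $P\le G_p$ is open and $\gamma\in\cC_{\ell,p}$ has centralizer $Z_\gamma$ in $G_p$, then the orbit of $\gamma$ under conjugation by $P$ has measure
\begin{equation}\label{eq:orbit}
\lambda(\gamma^P)=\frac{[Z_\gamma:Z_\gamma\cap P]}{[G_p:P]}.
\end{equation}
For $p\ge7$, the group $Z_\gamma$ is the product of a pro-$p$ group and a cyclic group of order $z_{\ell,p}=p\pm1$, where the sign depends only on $\ell$ and $p$.

The first lemma is local. Let $M\le G_p$ be open, let $P=M\cap G_p(p^2)$, and let $I$ be the $\Z_p$-span of $\{g-1:g\in P\}$. Then $I$ is closed under multiplication and under the adjugate $X\mapsto\bar X$. Hence
\[
M(j)=\{g\in G_p:g-1\in p^jI\}
\]
is a group normalized by $M$, and $[M(0):M(j)]\le[I:p^jI]\le p^{4j}$.

\begin{lemma}\label{lem:lie}\
\begin{enumerate}
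\item[(a)] $M(4)$ lies in the closed subgroup generated by the $p^4$th powers of the elements of $P$. In particular, for $j\ge4$ the group $M(j)$ is normal in $M$, of index at most $p^{4j+6}$.
\item[(b)] $M(4)$ has at most $p^{34}$ orbits on $\cC_{\ell,p}\cap M$.
\item[(c)] If $n\ge0$ is minimal with $G_p(p^{2n+4})\subset M$, then $\lambda(\cC_{2,p}\cap M)\le6p^{6-n/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $j\ge4$ and $g=1+p^jX\in M(j)$. From $g\bar g=1$ we get $X+\bar X=-p^jX\bar X$, so
\[
g\equiv1+\tfrac12p^j(X-\bar X)\pmod{p^{j+1}I}.
\]
Write $X=\sum_ib_i(g_i-1)$ with $g_i\in P$ and $b_i\in\Z_p$. Then $X-\bar X=\sum_ib_i(g_i-g_i^{-1})$. Since $(\log g_i)^2$ is a scalar divisible by $p^4$, we have $g_i-g_i^{-1}=2\sinh(\log g_i)=2\eta_i\log g_i$ with $\eta_i\in\Z_p^\times$. Expanding the exponentials gives
\[
y:=\prod_ig_i^{p^jb_i\eta_i}=\prod_i\exp\bigl(\tfrac12p^jb_i(g_i-g_i^{-1})\bigr)\equiv g\pmod{p^{j+1}I}.
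\]
Thus $y^{-1}g\in M(j+1)$, and we iterate. The index bound follows from $[M:P]\le p^6$.

(b) Suppose that $\gamma,\gamma'\in\cC_{\ell,p}\cap M$ lie in the same coset of $M(7)$. Then $y=\frac1{12}\sum_{i=0}^{11}\gamma'^{\,i}\gamma^{-i}$ lies in $1+p^5I$ and satisfies $\gamma'y=y\gamma$. The scalar $\det y=y\bar y$ lies in $1+p^5I$, so the binomial series gives $(\det y)^{-1/2}\in1+p^4I$. Hence $y(\det y)^{-1/2}$ is an element of $M(4)$ conjugating $\gamma$ to $\gamma'$. Finally, $[M:M(7)]\le p^{34}$.

(c) We may assume $n\ge1$. It suffices to show that the intersection $W$ of $\cC_{2,p}$ with a coset of $P$ in $M$ has measure at most $6p^{-n/4}$. Fix $\gamma_0\in W$, and let $\Lambda\subset\mathfrak{sl}_2(\Z_p)$ be the span of $\{\gamma-\gamma_0:\gamma\in W\}$. Then $\Lambda\gamma_0^{-1}\subset I$. Taking adjugates gives $\gamma_0\Lambda\subset I$, so $\Lambda\cdot\Lambda\subset I$. Products of traceless matrices span $M_2(\Z_p)$. So if $\Lambda$ contained $p^{n-1}\mathfrak{sl}_2(\Z_p)$, part (a) would give $G_p(p^{2n+2})\subset M$, contrary to the choice of $n$. Hence some surjective linear form $\phi:\mathfrak{sl}_2(\Z_p)\to\Z_p$ is constant modulo $p^n$ on $W$.

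Consider a polynomial over $\Z_p$ of degree at most $2$, having a coefficient of valuation at most $i$. By Lagrange interpolation, its zeros modulo $p^{i+j}$ lie in at most two classes modulo $p^{\lceil j/2\rceil}$, so they have measure at most $2p^{-j/2}$.

For Haar-random $g\in G_p$ and $s\in\Z_p$, the element $gu(s)\gamma_2u(-s)g^{-1}$ has law $\lambda$. Its image under $\phi$ is a quadratic polynomial in $s$ with leading coefficient $-\phi\bigl(g\mat0100g^{-1}\bigr)$. This coefficient is a binary quadratic form in the first column of $g$, and the form has a unit coefficient. Using the two charts of $\mathbb P^1(\Z_p)$, we see that it has valuation at least $n/2$ with probability at most $4p^{-n/4}$. For any other $g$, the polynomial is congruent to $\phi(\gamma_0)$ modulo $p^n$ on a set of $s$ of measure at most $2p^{-n/4}$.
\end{proof}

Now let $H\le G$ be open, with projections $H_p\le G_p$. Put $K_p=H\cap G_p$ and $Q_p=H_p/K_p$. By Goursat's lemma, $Q_p$ is also a quotient of the projection of $H$ to $\prod_{p'\ne p}G_{p'}$. Let $S$ consist of $2,3,5$ and the primes with $H_p\ne G_p$.

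We need two classical facts. By Serre's lemma \cite[Chapter~IV, \S3.4]{Serre}, for $p\ge5$ a proper closed subgroup of $G_p$ has proper image modulo $p$. By Dickson's classification, for $p\ge7$ a proper subgroup of $\SL_2(\F_p)$ lies in a Borel subgroup or has order prime to $p$. A subgroup of order prime to $p$ is cyclic of order dividing $p\pm1$, dicyclic of order dividing $2(p\pm1)$, or binary polyhedral of order $24$, $48$ or $120$.

It follows that for $p\in S$ with $p\ge7$, the group $H_p$ has a normal Sylow pro-$p$ subgroup $O_p$, and $H_p/O_p$ is one of the groups just listed. For $p\le5$ we set $O_p=H_p\cap G_p(p)$. For $p\in S$, let $h_p$ be the prime-to-$p$ part of the order of $H_p$, so that $h_p$ divides $240(p-1)$ or $240(p+1)$. Finally, put
\[
a_p=\ord_p[G_p:K_p],\qquad t=\Bigl[\prod_pH_p:H\Bigr],
\]
and write $|Q_p|_p$ for the $p$-part of $|Q_p|$.

\begin{lemma}\label{lem:structure}\
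\begin{enumerate}
\item[(a)] If $p\notin S$, then $G_p\subset H$. We may therefore regard $H$ as a subgroup of $\prod_{p\in S}G_p$.
\item[(b)] Let $p\in S$ and $y,y'\in H_p$, and let $\gamma$ be the $p$-component of an element of $\cC_3\cap H$. Then $[y^{120},y'^{120}]\in K_p$ and $[y^{120},\gamma]\in K_p$. The first assertion holds also when $\cC_3\cap H$ is empty.
\item[(c)] Each $|Q_p|$ divides $t$, and there are divisors $t_p\mid h_p$ such that
\[
t=\prod_{p\in S}t_p|Q_p|_p,\qquad[G:H]=\prod_{p\in S}\frac{(p^2-1)p^{a_p}t_p}{h_p}.
\]
\item[(d)] For $p\in S$ we have $\lambda(\cC_{2,p}\cap H_p)\ll p^{-1}\min(1,p^{8-a_p/96})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise $K_p$ is a proper normal subgroup of $G_p$, and Serre's lemma shows that $Q_p$ maps onto $\PSL_2(\F_p)$. For $p\ge7$ this simple group is not a section of any $G_{p'}$ with $p'\ne p$.

(b) In each group $H_{p'}/O_{p'}$ with $p'\in S$, the $120$th powers commute with one another and with the elements of order $3$. Indeed, either the exponent divides $120$, or all of these elements lie in one cyclic subgroup. Lift $y,y',\gamma$ to $H$, taking the lift of $\gamma$ in $\cC_3$. The two commutators then lie in $H\cap\prod_{p'\in S}O_{p'}$. This group is pronilpotent, so it contains the $p$-components of its elements.

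(c) Since $H_p$ is normal in $\prod H_{p'}$, the index $|Q_p|=[H_pH:H]$ divides $t$. Since $H\supset\prod K_p$, the index $t$ divides $\prod|Q_p|$. Hence $t/\prod|Q_p|_p$ is an integer dividing $\prod h_p$, and we factor it as $\prod t_p$. For the second formula, note that $[G_p:H_p]\,|Q_p|_p=(p^2-1)p^{a_p}/h_p$.

(d) For $p\ge7$, the class of $\gamma_2$ modulo $p$ has $p(p\pm1)$ elements, and a proper subgroup of $\SL_2(\F_p)$ contains $O(p)$ of them. This gives the bound $O(1/p)$, which is trivial for $p\le5$.

Next let $n$ be as in Lemma~\ref{lem:lie}(c) for $M=H_p$, and put $j=2n+4$. Apply (b) with $y=\diag(1+p^j,(1+p^j)^{-1})$ and $y'=u(p^j)$ or $u^-(p^j)$. We find that $K_p$ contains $u(p^{2j+7}\Z_p)$ and $u^-(p^{2j+7}\Z_p)$, and hence $G_p(p^{4j+14})$ by \eqref{eq:ldu}. Thus $a_p\le24n+90$, and Lemma~\ref{lem:lie}(c) gives the bound $6p^{7-a_p/96}$.
\end{proof}

Call $p\in S$ a \emph{Borel prime} if $p\ge7$ and $a_p=0$. The other primes of $S$ are \emph{deep}. At a Borel prime, $O_p\subset K_p$ is a Sylow pro-$p$ subgroup of $G_p$, and $H_p$ lies in its normalizer. So $h_p\mid p-1$, and the factor at $p$ in $[G:H]$ is $(p+1)m_p$, where $m_p=(p-1)t_p/h_p$ divides $p-1$. We also have $\kappa(K_p)=2/(p+1)$. Each set $\cC_{\ell,p}\cap H_p$ consists of at most two $O_p$-orbits. These are $H_p$-classes, and by \eqref{eq:orbit} each has measure $1/(p+1)$.

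Given a congruence subgroup $\Gamma$, take $H$ as in Proposition~\ref{prop:adelic} and fix a choice of the $t_p$. The \emph{local type} of $\Gamma$ at $p\in S$ is $(p,m_p)$ if $p$ is Borel, and $(p,a_p,h_p,t_p)$ if $p$ is deep. The \emph{type} of $\Gamma$ is the collection of its local types. To a local type we attach a degree $d$ and a weight $w$, where $A\ge2$ is a large absolute constant:
\begin{align*}
d(p,m)&=(p+1)m,&w(p,m)&=A,\\
d(p,a,h,t')&=(p^2-1)p^at'/h,&w(p,a,h,t')&=A(a+1)^Ap^a\min(1,p^{8-a/96}).
\end{align*}
Then $\mu=\prod_{p\in S}d$. Below, $\tau$ denotes the divisor function.

\begin{proposition}\label{prop:count}\
\begin{enumerate}
\item[(i)] Fix the deep local types. Fix also the number $r$ of Borel primes and the products $v=\prod(p+1)$ and $m=\prod m_p$ over them, but not the Borel primes themselves. Then at most $A^r\prod_{p\ \mathrm{deep}}w$ signatures occur.
\item[(ii)] Fix the type, and let $T\ge3$. The groups with $t\le T$ have at most
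\[
\exp\bigl(O(|S|^2\log^3T)\bigr)\prod_{p\ \mathrm{deep}}\bigl((a_p+1)\tau(p^2-1)\bigr)^{O(1)}
\]
signatures.
\end{enumerate}
\end{proposition}
\begin{proof}
In both parts $\mu$ is fixed. The Borel primes contribute $2^r/v$ to $\prod\kappa(K_p)$, and $H^0\cap G_2$ has index at most $2$ in $K_2$. So by Proposition~\ref{prop:adelic} and Lemma~\ref{lem:cusps}, the pair $(c,c')$ takes at most
\begin{equation}\label{eq:few}
e^{O(|S|)}\prod_{p\ \mathrm{deep}}(a_p+1)^{O(1)}
\end{equation}
values.

We show that \eqref{eq:few} also bounds the number of values of $e_3$. Put $P'_p=O_p$ for $p\ge7$. For $p\le5$ put $P_p'=M(4)$, formed with $M=H_p$. In either case $P'_p$ lies in the closed subgroup generated by the $120$th powers in $H_p$; for $p\le5$ this follows from Lemma~\ref{lem:lie}(a). By Lemma~\ref{lem:structure}(b), the set $\cC_3\cap H$ is therefore a union of orbits of $\prod_{p\in S}P'_p$, even though this group need not lie in $H$.

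For $p\ge7$, two elements of order $3$ with the same image in $H_p/O_p$ are $O_p$-conjugate, by Sylow's theorem. Hence $O_p$ has at most $20$ orbits on $\cC_{3,p}\cap H_p$. The Sylow $3$-subgroups of $H_p$ are cyclic, so its subgroups of order $3$ are all conjugate. By \eqref{eq:orbit}, the orbits thus have a common measure $\beta_p$. It is $1/(p+1)$ at a Borel prime, and in general it has the form $z_{3,p}p^i/(p^2-1)$ with $|i|\le a_p+1$.

For $p\le5$, Lemma~\ref{lem:lie} shows that $P'_p$ has $O(1)$ orbits on $\cC_{3,p}\cap H_p$. The measure of each is a ratio of two divisors of $(p^2-1)p^{a_p+O(1)}$. Consequently $\lambda(\cC_3\cap H)$ is either zero or of the form
\[
\frac1v\Bigl(\sum_in_i\alpha_i\Bigr)\prod_{p\ge7\ \mathrm{deep}}\beta_p .
\]
Here $\alpha_i$ runs through the measures of the $O(1)$ orbits of $P_2'\times P_3'\times P_5'$, and the $n_i$ are integers between $0$ and $20^{|S|}$. This proves the claim, and it remains to treat $e_2$.

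(i) Let $P_p$ be a Sylow pro-$p$ subgroup of $K_p$, so that $[G_p:P_p]=(p^2-1)p^{a_p}$. By \eqref{eq:orbit}, the measure of each $P_p$-orbit on $\cC_{2,p}\cap H_p$ is an integer multiple of $\omega_p$. Here $\omega_p=1/(p+1)$ at a Borel prime and $\omega_p=z_{2,p}/((p^2-1)p^{a_p})$ at a deep prime, with $z_{2,p}$ read as $1$ for $p\le5$. As $\prod P_p\subset H$, we obtain
\[
\lambda(\cC_2\cap H)=\frac nv\prod_{p\ \mathrm{deep}}\omega_p
\]
for some integer $n\ge0$. By Lemma~\ref{lem:structure}(d),
\[
n\le\prod_{p\in S}\frac{\lambda(\cC_{2,p}\cap H_p)}{\omega_p}\le e^{O(|S|)}\prod_{p\ \mathrm{deep}}p^{a_p}\min(1,p^{8-a_p/96}).
\]
Together with \eqref{eq:few}, this proves (i) for $A$ large enough.

(ii) The set $\cC_{2,p}\cap H_p$ is a union of $O(1)$ conjugacy classes $\mathcal D_{p,j}$ of $H_p$. For $p\le5$ this is Lemma~\ref{lem:lie}(b). For $p\ge7$, the Sylow $2$-subgroups of $H_p$ are cyclic or generalized quaternion, so they have at most three classes of elements of order $4$. At a Borel prime $\lambda(\mathcal D_{p,j})=1/(p+1)$. At a deep prime it is a ratio of two divisors of $(p^2-1)p^{a_p+2}$, by \eqref{eq:orbit}.

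The group $H$ is the preimage of a subgroup $\bar H\le\prod_{p\in S}Q_p$. The restriction of $\lambda$ to $\mathcal D_{p,j}$ pushes forward to a uniform measure on a conjugacy class $\bar{\mathcal D}_{p,j}$ of $Q_p$. Hence
\[
\lambda(\cC_2\cap H)=\sum_{(j_p)}\frac{|\bar H\cap\prod_p\bar{\mathcal D}_{p,j_p}|}{\prod_p|\bar{\mathcal D}_{p,j_p}|}\prod_p\lambda(\mathcal D_{p,j_p}).
\]
The fractions depend only on the abstract groups $Q_p$, their marked classes, and $\bar H$. We have $|Q_p|\le T$, and by \cite{Pyber} there are $\exp(O(\log^3T))$ groups of order at most $T$. In each of them the classes can be marked in $T^{O(1)}$ ways. Finally, $\bar H$ is generated by $O(|S|\log T)$ elements of a group of order at most $T^{|S|}$. Multiplying these counts gives (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
From now on $x$ is large and $L=\log\log x$. Let $\psi(N)=N\prod_{p\mid N}(1+1/p)$, and let $V(x)$ be the number of values of $\psi$ not exceeding $x$. As usual, $\omega(n)$ and $\Omega(n)$ count the prime factors of $n$ without and with multiplicity.

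\begin{proposition}[{\cite[Theorems~1 and 14]{Ford}}]\label{prop:ford}
We have $V(x)\asymp x\rho(x)$, where
\[
\rho(x)=\frac1{\log x}\exp\Bigl(C(\log L-\log\log L)^2+D\log L-(D+\tfrac12-2C)\log\log L\Bigr)
\]
and $D=2.1769\ldots$.
\end{proposition}

Note that $\rho(y)\asymp\rho(x)$ for $\sqrt x\le y\le x$. Theorem~\ref{thm:main} asserts that each of its counts is $x\rho(x)L^{O(1)}$. To insert the weight $A^r$ of Proposition~\ref{prop:count} into Ford's estimate, we use a standard sieve bound.

\begin{lemma}\label{lem:shifted}
For $z\ge16$ and either choice of sign, $\sum_{p\le z}2^{-\Omega(p\pm1)}\ll z(\log\log z)^2(\log z)^{-3/2}$.
\end{lemma}
\begin{proof}
Write $p\pm1=mq$, where $q$ is the largest prime factor. The usual estimate for smooth numbers shows that $O(z/\log^2z)$ primes $p$ have $q\le z^{1/\log\log z}$. For the others, the upper bound sieve \cite{HR} leaves $O\bigl(z(\log\log z)^2/(\varphi(m)\log^2z)\bigr)$ choices of $q$ for each $m$. The lemma follows because $\sum_{m\le z}2^{-\Omega(m)}/\varphi(m)\ll(\log z)^{1/2}$.
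\end{proof}

If $v$ is the value of $\psi$ at a squarefree integer, let $r(v)$ be the maximum of $\omega(N)$ over squarefree $N$ with $\psi(N)=v$.

\begin{proposition}\label{prop:weighted}
For fixed $A\ge2$ we have $\sum_{v\le x}A^{r(v)}\le x\rho(x)L^{O_A(1)}$.
\end{proposition}
\begin{proof}
Define $r'(v)$ in the same way as $r(v)$, but allowing only those $N$ whose prime factors all exceed $\log x$. Sums involving $r'(v)$ run over the $v$ for which it is defined. Put $\theta=L^{1/10}$. We first show that
\begin{equation}\label{eq:logsum}
\sum_{v\le x}\frac{\theta^{r'(v)}}v\le\exp\bigl(O(\log^2L)\bigr).
\end{equation}
Call $p$ \emph{abnormal} if $\Omega(p+1)<\frac12\log\log p$. By Lemma~\ref{lem:shifted}, there are $O(z(\log z)^{-1.15})$ abnormal primes up to $z$. Those exceeding $\log x$ thus have reciprocal sum $O(L^{-0.15})$, and $\prod(1+\theta/p)$ taken over them is $O(1)$.

Split the other primes in $(\log x,x]$ into $O(\log L)$ ranges $u<\log\log p\le2u$, where $u=2^j\log L$ and $j\ge0$. Let $\mathcal V(u,i)$ be the set of values of $\psi$ at products of $i$ distinct such primes from one range. The sum in \eqref{eq:logsum} is then
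\[
\ll\prod_u\sum_{i\ge0}\theta^i\sum_{v\in\mathcal V(u,i)}\frac1v .
\]
The terms with $i<30$ are at most $(\theta\sum_{p\le x}1/p)^i=L^{O(1)}$. For larger $i$, note that each $v\in\mathcal V(u,i)$ has $\Omega(v)\ge iu/2$ and has no prime factor above $\exp(e^{2u})$. Since $\theta\le e^{u/10}$, we get
\[
\theta^i\sum_{v\in\mathcal V(u,i)}\frac1v\le e^{iu/10}\Bigl(\frac32\Bigr)^{-iu/2}\prod_{p\le\exp(e^{2u})}\Bigl(1-\frac3{2p}\Bigr)^{-1}\ll e^{3u-iu/10}.
\]
The sum of this over $i\ge30$ is $O(1)$, and \eqref{eq:logsum} follows.

Now let $\sqrt x\le y\le x$. For each $v\le y$, choose $N$ attaining $r'(v)$. By Rankin's method with exponent $L^2/\log x$, those $N$ with no prime factor above $x^{1/L^2}$ contribute at most $y\exp(-\frac12L^2+O(\theta L))\le y/\log x$ to $\sum_{v\le y}\theta^{r'(v)}$. In the other cases $v=v_1(q+1)$, where $q>x^{1/L^2}$ is prime and $r'(v)\le r'(v_1)+1$. For a given $v_1$ there are $O(yL^2/(v_1\log x))$ choices of $q$. So by \eqref{eq:logsum} there is an absolute constant $B_0$ such that
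\[
\sum_{v\le y}\theta^{r'(v)}\le\frac y{\log x}\exp(B_0\log^2L).
\]
If $r'(v)>20B_0\log L$, then $A^{r'(v)}\le\theta^{r'(v)/2}\le\theta^{r'(v)}\exp(-B_0\log^2L)$. For the remaining $v$ we have $A^{r'(v)}\le L^{O_A(1)}$, and Proposition~\ref{prop:ford} applies. Therefore
\begin{equation}\label{eq:rough}
\sum_{v\le y}A^{r'(v)}\le y\rho(x)L^{O_A(1)}.
\end{equation}

Finally, let $N_0$ run over the squarefree integers with no prime factor above $\log x$. Then
\[
\sum_{v\le x}A^{r(v)}\le\sum_{N_0}A^{\omega(N_0)}\sum_{v\le x/N_0}A^{r'(v)}.
\]
For $N_0\le\sqrt x$ we use \eqref{eq:rough}, together with $\sum A^{\omega(N_0)}/N_0\ll_AL^A$. For $N_0>\sqrt x$, the inner sum is $O_A(x(\log x)^A/N_0)$. Rankin's method with exponent $1/L$ gives $\sum_{N_0>\sqrt x}A^{\omega(N_0)}/N_0\ll_Ax^{-1/(2L)}L^{eA}$, so these terms are negligible.
\end{proof}

\subsection*{The upper bound}
We first count the signatures with $\mu\le x$. Since $d\gg p$ for every local type at $p$, only primes $p\ll x$ occur. Call $w/d$ the \emph{mass} of a local type, and define the mass of a type as the product of its local masses. By Proposition~\ref{prop:count}(i), a set of types accounts for at most $x$ times its total mass in signatures.

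Let $s_p$ be the total mass of the local types at $p$, and put $\xi(p)=\sum_{n\mid240(p^2-1)}1/n$. The Borel types have total mass $O(\xi(p)/p)$. For the deep types, $\sum_a(a+1)^A\min(1,p^{8-a/96})\ll1$, so their total mass is
\[
\ll\frac1{p^2}\sum_{h\mid240(p\pm1)}h\sum_{t'\mid h}\frac1{t'}\ll\frac{\xi(p)^2}p.
\]
We have $\xi(p)\ll L$ for $p\ll x$. It is also a standard consequence of the Brun--Titchmarsh inequality that $\xi(p)^2$ is bounded on average over primes. Hence
\begin{equation}\label{eq:mass}
s_p\ll\frac{L^2}p\quad(p\ll x),\qquad\prod_{p\le z}(1+2s_p)\le(\log z)^{O(1)}\quad(z\ge3).
\end{equation}
Let $\Pi=(\log x)^{O(1)}$ be this product over all $p\ll x$. Let $B$ be a large constant, and put $Y=(\log x)^B$. We discard four sets of types.
\begin{enumerate}
\item Those with $|S|>BL$. Their mass is at most $2^{-BL}\Pi$.
\item Those in which a Borel prime has $m_p>Y$ or a deep prime has $t_p>Y$. Their mass is
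\[
\ll\frac\Pi Y\sum_{p\ll x}\frac{\xi(p)\tau(240(p^2-1))}p\ll\frac{\Pi L\log^4x}Y .
\]
\item Those in which some prime has $a_p\ge1600$ and $p^{a_p}>Y$. For such a prime $p^{8-a_p/96}\le Y^{-1/384}p^{-a_p/384}$, so their mass is $O(\Pi LY^{-1/384})$.
\item Those with primes $p,p'\in S$ such that $p>Y$ and $p\mid p'^2-1$. By \eqref{eq:mass}, their mass is
\[
\ll\Pi L^4\sum_{p>Y}\frac{\log x}{p^2}\ll\frac{\Pi L^4\log x}Y .
\]
\end{enumerate}
For $B$ large enough, these types account for $O(x/\log x)$ signatures.

Consider a group whose type has not been discarded. If $p\in S$ divides $|Q_p|$, then Goursat's lemma shows that $p\mid p'^2-1$ for some $p'\in S$. So $p\le Y$ by (4), and then $|Q_p|_p\le p^{a_p}\le Y^{1600}$ by (3). At a Borel prime $t_p\le m_p$. Thus (1), (2) and Lemma~\ref{lem:structure}(c) give $t\le\exp(O(L^2))$.

This allows us to remove the large deep primes by Proposition~\ref{prop:count}(ii), whose exponential factor is now at most $\exp(O(L^7))$. A deep prime $p\ge7$ has $a_p\ge1$, so
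\[
\sum_{\text{deep local types at }p}\frac{((a+1)\tau(p^2-1))^{O(1)}}d\ll p^{-3/2}.
\]
The same sum is $O(1)$ for $p\le5$. The remaining types with a deep prime above $\exp(L^8)$ therefore account for at most
\[
x\exp(O(L^7))\,\Pi\sum_{p>\exp(L^8)}p^{-3/2}\ll\frac x{\log x}
\]
signatures.

In every type that is left, the deep primes are at most $\exp(L^8)$. The product $d_0$ of the deep degrees is at most $\exp(O(L^9))$, and $m=\prod m_p\le\exp(O(L^2))$. Since $\mu=vmd_0$, we have $v\le x/(md_0)$, and this bound exceeds $\sqrt x$. By Propositions~\ref{prop:count}(i) and \ref{prop:weighted}, the number of signatures of these types is at most
\begin{align*}
\sum_m\sum_{\text{deep types}}\Bigl(\prod_{p\ \mathrm{deep}}w\Bigr)\sum_{v\le x/(md_0)}2A^{r(v)}
&\le x\rho(x)L^{O(1)}\sum_{m\le\exp(O(L^2))}\frac1m\prod_{p\le\exp(L^8)}(1+s_p)\\
&\le x\rho(x)L^{O(1)},
\end{align*}
where the last step uses \eqref{eq:mass}. This is the required bound for signatures.

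If $0<\dim S_k(\Gamma)\le\frac{k-1}{12}x$, then Proposition~\ref{prop:dim} gives $g\le x/12+1$. Zograf \cite{Zograf} proved that $\mu\le128(g+1)$ for every congruence subgroup, so $\mu\ll x$. A nonzero dimension is determined by $k$ and the signature. Hence $D_k(x)\le x\rho(x)L^{O(1)}$, uniformly in $k$.

\subsection*{The lower bound}
For even $k$ and unrestricted $\Gamma$, this is contained in \cite{BL}. We adapt the argument given there to cover all cases.

Let $V^*(x)$ count the values $\psi(N)\le x$ with $N$ squarefree and prime to $3$. Every positive integer is a product of coprime factors $N$ and $n$, where $N$ is of this kind and $n$ is a power of $3$ times a squarefull number. The sum of $1/n$ over such $n>s$ is $O(s^{-1/3})$. So for $1\le s\le\sqrt x$,
\[
V(x)\le sV^*(x)+\sum_{s<n\le\sqrt x}V(x/n)+\sum_{n>\sqrt x}\frac xn\le sV^*(x)+O\bigl(s^{-1/3}x\rho(x)+x^{5/6}\bigr).
\]
Taking $s$ to be a large constant gives $V^*(x)\gg x\rho(x)$. Only $O(x/\log^2x)$ integers $N\le x$ have $\omega(N)>5L$. Hence, for some $r\le5L$, the squarefree $N$ prime to $3$ with $\omega(N)=r$ give $\gg x\rho(x)/L$ distinct values $\psi(N)\le x/12$.

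For these $N$, the group $\Gamma=\Gamma(3)\cap\Gamma_0(N)$ is torsion-free, with $\mu=12\psi(N)$ and $c=c'=2^{r+2}$. By Proposition~\ref{prop:dim},
\[
\dim S_k(\Gamma)=(k-1)\psi(N)-2^{r+1}+\begin{cases}1&\text{if }k=2,\\0&\text{if }k>2.\end{cases}
\]
Distinct values of $\psi(N)$ thus give distinct signatures with $\mu\le x$, and distinct dimensions not exceeding $\frac{k-1}{12}x$. Theorem~\ref{thm:main} follows. \qed

\section{Proof of Theorem~\ref{thm:closed}}\label{sec:closed}
Let $\Gamma\backslash\HH$ be a closed congruence surface of genus $g$, whose invariant trace field $F$ has degree $n$. We recall the results of Borel \cite{Borel}; see also \cite[Chapter~11]{MR}. The group $\Gamma$ lies in the image $\Lambda\subset\PSL_2(\R)$ of the positive norm elements of the normalizer of an Eichler order $\cE$ of squarefree level. Let $\Lambda^1$ be the image of the norm one group $\cE^1$. Let $\Sigma$ be the set of finite primes that ramify in the algebra or divide the level. Then
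\[
\operatorname{area}(\Lambda^1\backslash\HH)=\frac{8\pi\Delta_F^{3/2}\zeta_F(2)}{(4\pi^2)^n}\prod_{\fp\in\Sigma}(N\fp\pm1),
\]
with the minus sign at the ramified primes. The reduced norm embeds $\Lambda/\Lambda^1$ in the group of classes in $F^\times/F^{\times2}$ with even valuation outside $\Sigma$. The order of that group divides $2^{n+|\Sigma|}h_2(F)$. By the Gauss--Bonnet formula we thus have $g-1=\beta_FR$, where
\[
\beta_F=\frac{2\Delta_F^{3/2}\zeta_F(2)}{(16\pi^2)^nh_2(F)},\qquad R=2^{n+i}\,[\Lambda:\Gamma]\prod_{\fp\in\Sigma}\frac{N\fp\pm1}2
\]
for some integer $i\ge0$. At most $n$ primes lie above $2$, so $R$ is an integer divisible by $[\Lambda:\Gamma]$.

It follows that $F$ accounts for at most $x/\beta_F$ values $g-1\le x$. By hypothesis $\sum_{F\in\mathcal F}1/\beta_F$ converges. So it suffices to show, for each fixed $F$, that $o(x)$ integers $R\le x$ occur. All but $o(x)$ integers $R\le x$ have $\Omega(R)\le1.1L$ and have a prime factor $\ell>x^{1/L}$, and we consider only these.

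The index $[\Lambda:\Gamma]$ is a power of $2$ times $j=[\Lambda^1:\Gamma\cap\Lambda^1]$. As $\Gamma$ is a congruence group, strong approximation shows that $j$ is the index of an open subgroup $H$ of $\prod_\fp\cE^1_\fp$. Put $j_\fp=[\cE^1_\fp:H\cap\cE^1_\fp]$. Each $j_\fp$ divides $j$, and $j$ divides $\prod j_\fp$. The prime factors of $j_\fp$ divide $N\fp\,(N\fp^2-1)$. Since $\ell\mid R$, there is therefore a prime $\fp$ of norm $q\ge\ell-1$ such that either $\fp\in\Sigma$, or $\fp\notin\Sigma$ and $j_\fp>1$.

In the first case, $q+1$ or $q-1$ divides $2R$. In the second, $\cE^1_\fp\cong\SL_2(\mathcal O_{F,\fp})$, and for large $x$ the prime $\fp$ is unramified over $\Q$, with large residue characteristic. Serre's lemma holds in this setting \cite[Theorem~2.1]{Ribet}, so $R$ is divisible by the index of a proper subgroup of $\SL_2(\F_q)$. By Dickson's classification this index is at least $q$. When $q$ is prime, $240$ times the index is a multiple of $q+1$ or $q-1$.

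Suppose that $q$ is not prime. In both cases $R$ has a divisor that divides $q^3-q$ and is at least $(q-1)/2$. The number of such $R\le x$ is $\ll x\sum\tau(q^3-q)/q$, where the sum runs over the proper prime powers $q\ge x^{1/L}-1$. This is $o(x)$.

Suppose that $q$ is prime. Then $240R=m(q\pm1)$ for some integer $m\ll x^{1-1/L}$, and $\Omega(m)+\Omega(q\pm1)\le1.1L+6$. By Lemma~\ref{lem:shifted}, the number of such $R\le x$ is
\[
\ll2^{1.1L}\sum_m2^{-\Omega(m)}\sum_{q\ll x/m}2^{-\Omega(q\pm1)}\ll\frac{2^{1.1L}xL^{7/2}}{(\log x)^{3/2}}\sum_{m\le x}\frac{2^{-\Omega(m)}}m\ll\frac{xL^{7/2}}{(\log x)^{1-1.1\log2}}.
\]
As $1.1\log2<1$, this is also $o(x)$, and the first assertion is proved.

For the second, there are $O(X)$ fields of degree at most $5$ with $\Delta_F\le X$, by \cite{DH,Bh4,Bh5}. By \cite{BSTTTZ}, a field of degree $n$ has $h_2(F)\ll_{n,\varepsilon}\Delta_F^{1/2-1/(2n)+\varepsilon}$. Hence $\sum h_2(F)\Delta_F^{-3/2}$ converges over these fields. \qed

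\end{document}
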